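\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\CC{{\mathbb C}}
\newcommand\DD{\overline{\mathbb D}}
\newcommand\GA{{\mathcal A}}
\newcommand\FB{{\mathcal F}{\mathcal B}}
\newcommand\re{\operatorname{Re}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}
\newcommand\rad{\operatorname{Rad}}
\newcommand\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{The optimal constant in lower estimates for functional calculus on analytic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the best lower bound near the origin for $\|F(-uA)\|$, where $A$ generates a quasinilpotent semigroup on a sector or a half-line and $F$ is the Fourier--Borel transform of an arbitrary compactly supported complex measure. The bound is the mountain pass level of $|F(u\,\cdot)|$ in the dual sector. It holds asymptotically with no boundedness assumption, and one semigroup on a Hilbert space attains it for every $F$. For bounded semigroups we prove a strict inequality which is uniform in the measure. Sharp criteria for the existence of an identity, or of many idempotents, in the algebra generated by an analytic semigroup are also obtained.
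\end{abstract}

\section{Introduction}

Our aim is to find the exact constant in the lower estimates for operator semigroups studied by Chalendar, Esterle and Partington \cite{CEP15,CEP18}. For $0<\alpha<\pi/2$ let
\[
S_\alpha=\{t\ne0:|\arg t|<\alpha\},\qquad V_\alpha=\{t\ne0:|\arg t|\le\alpha\},
\]
and let $S_0=(0,\infty)$. Given a semigroup $(T(t))_{t\in S_\alpha}$ with generator $A$ and a compactly supported measure $\mu$ on $S_\alpha$, one sets
\[
F(z)=\int e^{-z\zeta}\,d\mu(\zeta),\qquad F(-uA)=\int T(u\zeta)\,d\mu(\zeta).
\]
The measure is \emph{symmetric} if $\mu(\overline E)=\overline{\mu(E)}$ for all Borel sets $E$, where the bars denote conjugation. The main result of \cite{CEP18} is the following.

\begin{thm}[{\cite[Thm.~4.5]{CEP18}}]\label{thm:old}
Let $0<\beta<\alpha<\pi/2$, let $(T(t))_{t\in S_\alpha}$ be a nontrivial bounded quasinilpotent analytic semigroup, and let $\mu$ be symmetric and supported in $V_\beta$, with $F(0)=0$ and $F\not\equiv0$. Then $\|F(-uA)\|>\sup_{x>0}|F(x)|$ for all sufficiently small $u\in S_{\alpha-\beta}$.
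\end{thm}

The case of real measures on the half-line is \cite[Thm.~2.5]{CEP15}. For other measures, both papers estimate only the product $F(-uA)\widetilde F(-uA)$, where $\widetilde F(z)=\overline{F(\overline z)}$. Earlier, Esterle \cite{E05} had proved a sharp estimate for $\|T(s)-T(t)\|$, uniformly for small $s,t>0$. In \cite{E19} he proposes the study of such estimates with several independent parameters. Related results are in \cite{BCEP,KMOT}, and a survey is given in \cite{survey}.

Without symmetry, the supremum along a ray is no longer the right constant. Let $\Sigma_\alpha=\{0\}\cup\{z\ne0:|\arg z|\le\pi/2-\alpha\}$ be the sector dual to $S_\alpha$. Call a path $\gamma:[0,\infty)\to\Sigma_\alpha$ \emph{admissible} if $\gamma(0)=0$ and $\re\gamma(s)\to+\infty$, and define the mountain pass level
\[
c_\alpha(F)=\inf_{\gamma\ \mathrm{admissible}}\ \sup_{z\in\gamma}|F(z)|.
\]
We write $F_u(z)=F(uz)$. The number $c_\alpha(F_u)$ depends on $u$ only through $\arg u$. Our main results may be summarized as follows.

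\begin{thm}\label{thm:summary}
Let $0\le\alpha<\pi/2$, and let $T$ be a nontrivial quasinilpotent semigroup on $S_\alpha$, analytic if $\alpha>0$ and strongly continuous if $\alpha=0$.

(i) If $T$ is bounded, or if $\alpha=0$, there is a constant $C$, depending only on $T$, such that for all $\mu$ with compact support in $\{t\in S_\alpha:|t|\le1\}$,
\[
|F(0)|+C\int|\zeta|\,d|\mu|(\zeta)<c_\alpha(F)\quad\Longrightarrow\quad\|F(-A)\|>c_\alpha(F).
\]
In particular, if $F(0)=0$ and $F\not\equiv0$, then $\|F(-uA)\|>c_\alpha(F_u)$ for all sufficiently small $u$ with $u\supp\mu\subset S_\alpha$.

(ii) With no boundedness assumption, and for every $\mu$, we have $\|F(-uA)\|\ge c_\alpha(F_u)-o(1)$ as $u\to0$ with $u\supp\mu\subset S_\alpha$. The word ``bounded'' can also be deleted from Theorem~\ref{thm:old}.

(iii) The constant is optimal for every $F$ and every direction: there is one such semigroup, consisting of contractions on a Hilbert space, for which $\liminf_{r\to0+}\|F(-ruA)\|=c_\alpha(F_u)$ whenever $u\supp\mu\subset S_\alpha$.
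\end{thm}

Even in the setting of Theorem~\ref{thm:old}, the new constant is strictly larger than the old one when $|\arg u|>\pi/2-\alpha$; for the other directions the two agree. We also determine when the strict inequality survives for unbounded semigroups.

Section~\ref{sec:2} describes the functional calculus and the constant $c_\alpha(F)$. Section~\ref{sec:3} treats non-quasinilpotent semigroups by means of characters. In Section~\ref{sec:4} we prove Theorem~\ref{thm:summary} (see Theorems~\ref{thm:main}, \ref{thm:unbounded} and~\ref{thm:sharp}) and deduce norm criteria for arbitrary analytic semigroups. The resolvent inequality used there, and the idea of applying the maximum principle to the resolvent multiplied by a function vanishing at the pass, come from \cite{CEP15}. We combine them with a theorem of Lewis, Rossi and Weitsman on asymptotic paths and with a deformation of the kind familiar in critical point theory. The extremal semigroups are built using the theorem of Apostol, Foia\c{s} and Voiculescu on limits of nilpotent operators.

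\section{Analytic semigroups and functional calculus}\label{sec:2}

Throughout, $0\le\alpha<\pi/2$. A \emph{semigroup on $S_\alpha$} is a family $T=(T(t))_{t\in S_\alpha}$ of bounded operators on a complex Banach space with $T(s+t)=T(s)T(t)$, analytic if $\alpha>0$ and strongly continuous if $\alpha=0$. Nothing is assumed at the origin. It is \emph{nontrivial} if it is not identically zero; for $\alpha>0$ this forces $T(t)\ne0$ for all $t$. We call it \emph{eventually bounded} if $\sup_{t\in S_\alpha}\|T(t_0+t)\|<\infty$ for some $t_0>0$. The spectral radius is denoted by $\rho$, and the closed unit disc by $\DD$.

Let $M_c(E)$ be the set of nonzero complex measures with compact support in $E$. For $\mu\in M_c(S_\alpha)$ we write $F=\FB(\mu)$ for its transform, and put
\[
m(\mu)=\int|\zeta|\,d|\mu|(\zeta),\qquad U_\mu=\{u\in\CC:u\supp\mu\subset S_\alpha\}.
\]
For $\alpha>0$, every analytic functional on $S_\alpha$ is represented by a compactly supported measure, by the Hahn--Banach theorem. If $u\in U_\mu$, then $F(-uA)$ is defined by the strong integral in the introduction, so the generator enters only as notation. The image $\mu_u$ of $\mu$ under $\zeta\mapsto u\zeta$ has transform $F_u$, and $m(\mu_u)=|u|m(\mu)$.

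We have $|e^{-tz}|\le1$ for $t\in S_\alpha$ and $z\in\Sigma_\alpha$, while
\begin{equation}\label{eq:dual}
\dist(z,\Sigma_\alpha)=\sup\{-\re(tz):t\in S_\alpha,\ |t|=1\}\qquad(z\notin\Sigma_\alpha).
\end{equation}
Choosing $\delta>0$ with $\supp\mu-\delta\subset S_\alpha$, we see that
\begin{equation}\label{eq:decay}
|F(z)|\le\|\mu\|e^{-\delta\re z}\qquad(z\in\Sigma_\alpha).
\end{equation}
In particular $|F(0)|\le c_\alpha(F)\le\|\mu\|$.

A \emph{barrier} in $\Sigma_\alpha$ is a compact connected subset of $\Sigma_\alpha\setminus\{0\}$ which meets both boundary rays. We use a standard fact of plane topology: a compact subset of a closed topological rectangle meets every path joining two opposite sides if and only if one of its components meets both of the other sides. Thus every barrier meets every admissible path.

\begin{lem}\label{lem:barrier}
If $\alpha>0$ and $c_\alpha(F)>|F(0)|$, then there is a barrier in $\Sigma_\alpha$ on which $|F|\ge c_\alpha(F)$.
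\end{lem}

\begin{proof}
Let $|F(0)|<c'<c_\alpha(F)$. By \eqref{eq:decay} there are $0<r<R$ such that $|F|\le c'$ at the points of $\Sigma_\alpha$ with $|z|\le r$ or $|z|\ge R$. In the topological rectangle $\{z\in\Sigma_\alpha:r\le|z|\le R\}$, every path joining the circular sides meets $\{|F|\ge c_\alpha(F)\}$, since it extends radially to an admissible path. So a component of this set joins the radial sides.
\end{proof}

The next lemma compares $c_\alpha$ with the constant of Theorem~\ref{thm:old}. The curve is obtained as in \cite[Thm.~2.2]{CEP15}.

\begin{lem}\label{lem:sym}
Let $0<\beta<\alpha$, let $\mu\in M_c(V_\beta)$ be symmetric, and suppose that $M:=\sup_{x>0}|F(x)|>|F(0)|$. There exist $\sigma\in(0,\alpha)$ and $R_0>0$ such that, for each $u\in S_{\alpha-\beta}$, we have $|F_u|\ge M$ on some barrier in $\Sigma_\sigma$ contained in $\{|z|\le R_0/|u|\}$. Moreover, $c_\alpha(F_u)=M$ if $|\arg u|\le\pi/2-\alpha$, and $c_\alpha(F_u)>M$ otherwise.
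\end{lem}

\begin{proof}
Take $b>0$ with $|F(b)|=M$. By Taylor's theorem there is a short segment $[b,a]$ on which $|F|>M$ except at $b$. The point $a$ is not real, so by symmetry we may suppose that it lies in the sector $0<\arg z<\pi/2-\beta$, where $F$ is bounded. By the Phragm\'en--Lindel\"of principle, the component of $\{|F|>M\}$ in this sector which contains $a$ has a boundary point where $|F|>M$. This point must be on the ray $\arg z=\pi/2-\beta$.

Hence, for some $\delta\in(0,\beta)$, there is a path in the open right half-plane from $b$ to the ray $\arg z=\pi/2-\beta+\delta$ on which $|F|>M$ except at $b$. Together with its reflection it forms a path $\Gamma_0$, lying in some disc $\{|z|\le R_0\}$. Put $\sigma=\alpha-\delta$. For $u\in S_{\alpha-\beta}$, a subarc of $u^{-1}\Gamma_0$ is a barrier in $\Sigma_\sigma$, and a further subarc is a barrier in $\Sigma_\alpha$. Thus $c_\alpha(F_u)\ge M$. If $|\arg u|>\pi/2-\alpha$, the latter subarc omits $b/u$ and the inequality is strict. Otherwise the ray through $1/u$ is admissible, and gives equality.
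\end{proof}

\begin{ex}\label{ex:hille}
Let $\alpha>0$ and $g(z)=ze^{-z}$, so that $g(-uA)=-uT'(u)$. The maximum of $|g|$ on the ray $\arg z=\psi$, $|\psi|<\pi/2$, is $1/(e\cos\psi)$, and it is attained on the line $\re z=1$. This line crosses $u\Sigma_\alpha$ for $u\in S_\alpha$, so
\[
c_\alpha(g_u)=\begin{cases}1/e&\text{if }|\arg u|\le\pi/2-\alpha,\\ 1/\bigl(e\sin(\alpha+|\arg u|)\bigr)&\text{otherwise.}\end{cases}
\]

In general one cannot restrict the definition of $c_\alpha$ to rays. Take $0<\beta<\min(\alpha,\pi/2-\alpha)$ and $F(z)=g(e^{i\beta}z)+g(\eps e^{-i\beta}z)$, and let $\eps\to0+$. On $\Sigma_\alpha$ the second term is uniformly $o(1)$ for $|z|\le\eps^{-1/2}$, and the first is uniformly $o(1)$ for $|z|\ge\eps^{-1/2}$. So $\sup|F|\ge1/(e\cos\beta)-o(1)$ on every ray of $\Sigma_\alpha$. However, the path which changes from the ray $\arg z=-\beta$ to the ray $\arg z=\beta$ along $|z|=\eps^{-1/2}$ shows that $c_\alpha(F)\le1/e+o(1)$.
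\end{ex}

\section{The non-quasinilpotent case}\label{sec:3}

In this section $\alpha>0$ and $T$ is a non-quasinilpotent semigroup on $S_\alpha$. Let $\GA_T$ be the closed algebra that it generates. We follow the method of \cite[Sec.~3]{CEP15}.

For each character $\chi$ of $\GA_T$ we have $\chi(T(t))=e^{-ta_\chi}$, where the number $a_\chi=-\chi(T'(1))/\chi(T(1))$ depends continuously on $\chi$. Hence $\chi(F(-uA))=F(ua_\chi)$. Let $\Lambda$ be the set of all the $a_\chi$. Since $-\re(ta_\chi)\le\log\|T(t)\|$ for $t\in S_\alpha$, we have
\begin{equation}\label{eq:directions}
\dist(a,\Sigma_\alpha)=o(|a|)\qquad(a\in\Lambda,\ a\to\infty),
\end{equation}
and $\Lambda\subset\Sigma_\alpha$ if $T$ is eventually bounded.

If $G\subset\CC$ is bounded and open and $\partial G\cap\Lambda=\emptyset$, then $\{\chi:a_\chi\in G\}$ is open and closed. It is compact, because $|\chi(T(1))|$ is bounded below on it. By Shilov's idempotent theorem its indicator function is the Gelfand transform of an idempotent in $\GA_T$. For any nonzero idempotent $P\in\GA_T$, no character of $P\GA_T$ vanishes at $PT(1)$. So $(PT(t))_{t\in S_\alpha}$ has the bounded generator $PT'(1)(PT(1))^{-1}$ in $P\GA_T$.

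If $U\subset U_\mu$ is a nonempty union of open rays from the origin, put
\[
\omega_\alpha(F,U)=\inf_{a\in\Sigma_\alpha\setminus\{0\}}\ \sup_{u\in U}|F(ua)|.
\]
For symmetric $\mu\in M_c(S_\beta)$ and $U=S_{\alpha-\beta}$ this equals $\sup_{S_{\alpha-\beta}}|F|$, by the Phragm\'en--Lindel\"of principle. Thus the next result removes the assumptions of symmetry and $F(0)=0$ from \cite[Thm.~3.2]{CEP18}.

\begin{thm}\label{thm:unit}
If $\limsup_{u\to0,\,u\in U}\rho(F(-uA))<\omega_\alpha(F,U)$, then $\GA_T$ has an idempotent $P$ with $\chi(P)=1$ for every $\chi$. In particular, $\GA_T/\rad\GA_T$ is unital, and the image of $T$ in it has a bounded generator.
\end{thm}

\begin{proof}
It is enough to show that $\Lambda$ is bounded. If it is not, then \eqref{eq:directions} gives $a_n\in\Lambda$ with $|a_n|\to\infty$ and $a_n/|a_n|\to a\in\Sigma_\alpha$. For each $u\in U$,
\[
\rho(F(-uA/|a_n|))\ge|F(ua_n/|a_n|)|\longrightarrow|F(ua)|,
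\]
contrary to the hypothesis.
\end{proof}

A sequence of idempotents $(P_n)$ is \emph{exhaustive} if $P_nP_{n+1}=P_n$ and, for each $\chi$, we have $\chi(P_n)=1$ for large $n$. It is observed in \cite[Rem.~3.7]{CEP18} that the criterion of \cite[Thm.~3.3]{CEP15} for such a sequence fails on sectors with the constant $\sup_{x>0}|F(x)|$. The constant $c_\alpha(F)$ provides a substitute.

\begin{thm}\label{thm:idem}
The algebra $\GA_T$ has an exhaustive sequence of idempotents in each of the following cases.

(a) $\liminf_{r\to0+}\rho(F(-rA))<c_\alpha(F)$ for some $\mu\in M_c(S_\alpha)$.

(b) $T$ is eventually bounded, and there are $\mu_n\in M_c(S_\alpha\cap\DD)$ whose transforms satisfy $\rho(F_n(-A))<c_\alpha(F_n)$ and $(c_\alpha(F_n)-|F_n(0)|)/m(\mu_n)\to\infty$.
\end{thm}

\begin{proof}
It suffices to find bounded open sets, containing arbitrarily large discs about $0$, whose boundaries miss $\Lambda$. An increasing sequence of these gives idempotents $P_n$, and $P_n-P_nP_{n+1}$ is a quasinilpotent idempotent, hence zero.

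Given a barrier $\Gamma$, choose a point of it on each boundary ray, and join these two points outside $\Sigma_\alpha$ by an arc along which $|z|$ is monotone. Let $Z(\Gamma)$ be the union of $\Gamma$ and this arc. Every neighbourhood of $Z(\Gamma)$ contains a loop winding once about $0$. So the component $G(\Gamma)$ of $\CC\setminus Z(\Gamma)$ containing $0$ is bounded.

In case (a), take $r_n\to0$ with $\lim\rho(F(-r_nA))<c_\alpha(F)$. The limit is at least $|F(0)|$, since $\Lambda\ne\emptyset$, so Lemma~\ref{lem:barrier} gives a barrier $\Gamma$. For large $n$ the set $r_n\Lambda$ misses $Z(\Gamma)$. Otherwise a cluster point of the intersections would lie in $Z(\Gamma)\cap\Sigma_\alpha=\Gamma$ by \eqref{eq:directions}, and would satisfy $|F|<c_\alpha(F)$. We use the sets $r_n^{-1}G(\Gamma)$.

In case (b), the barrier $\Gamma_n$ given by Lemma~\ref{lem:barrier} for $F_n$ misses $\Lambda$, and so does $Z(\Gamma_n)$. Since $|F_n'|\le m(\mu_n)$ on $\Sigma_\alpha$, we have $\dist(0,\Gamma_n)\to\infty$. We use the sets $G(\Gamma_n)$.
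\end{proof}

\section{The quasinilpotent case}\label{sec:4}

In the first two subsections, $T$ is a nontrivial semigroup of quasinilpotent operators on $S_\alpha$.

\subsection{Preliminary results}

For $t_0>0$, the norm $\|T(t_0+t)\|$ is bounded, and decays faster than every exponential, along each ray of $S_\alpha$. The same holds uniformly on $\overline{S_\sigma}$ for $0<\sigma<\alpha$, as is seen by writing $t=ae^{i\sigma}+be^{-i\sigma}$ with $a,b\ge0$. So $T$ is automatically eventually bounded if $\alpha=0$, and so is its restriction to any smaller sector if $\alpha>0$.

If $\alpha=0$, put $\sigma=0$. Otherwise fix $\sigma\in(0,\alpha]$ such that $T$ is eventually bounded on $S_\sigma$. Choose $t_0>0$ and a vector $x$ such that $f(t)=T(t_0+t)x$ is bounded on $S_\sigma$ and not identically zero on $(0,\infty)$. After scaling $x$, we have $\|f\|\le1$ on $S_\sigma\cup(S_\alpha\cap\DD)$ and $\int_0^\infty e^s\|f(s)\|\,ds\le1$. In place of the resolvent we use the nonzero entire function
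\[
\Phi(z)=\int_0^\infty e^{sz}f(s)\,ds.
\]
It is bounded on every half-plane $\{\re z\le X\}$, and $\|\Phi(z)\|\le1$ for $\re z\le1$. Part (ii) below is a version, for a single orbit, of \cite[Lem.~2.4]{CEP15} and \cite[Cor.~4.3]{CEP18}.

\begin{lem}\label{lem:phi}
(i) We have $\dist(z,\Sigma_\sigma)\|\Phi(z)\|\le1$ for all $z$. Also $\dist(z,\Sigma_\alpha)=o(|z|)$ as $z\to\infty$ with $\|\Phi(z)\|\ge1$.

(ii) For $\mu\in M_c(S_\alpha\cap\DD)$ and $z\in\CC$,
\[
\bigl(|F(z)|-\|F(-A)\|\bigr)\|\Phi(z)\|\le\int|\zeta|\max(1,|e^{-\zeta z}|)\,d|\mu|(\zeta).
\]
\end{lem}

\begin{proof}
By Cauchy's theorem, the integral defining $\Phi$ may be taken along any ray of $S_\sigma$, so the first assertion follows from \eqref{eq:dual}. In the same way $\dist(z,\Sigma_\tau)\|\Phi(z)\|$ is bounded for each $\tau\in(0,\alpha)$. Letting $\tau\to\alpha$ gives the second assertion, which is immediate if $\alpha=0$.

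For $t\in S_\alpha\cap\DD$, a shift of the path of integration gives
\[
T(t)\Phi(z)=\int_0^\infty e^{sz}f(s+t)\,ds=e^{-tz}\Phi(z)-\int_{[0,t]}e^{-(t-s)z}f(s)\,ds.
\]
The last integral has norm at most $|t|\max(1,|e^{-tz}|)$. Integration with respect to $\mu$ proves (ii).
\end{proof}

We need the following case of a theorem on subharmonic functions.

\begin{thm}[Lewis, Rossi and Weitsman {\cite[Thm.~1]{LRW}}]
For every transcendental entire function $\varphi$ there is a locally rectifiable path tending to infinity along which $|\varphi|\to\infty$ and $\int|\varphi|^{-\lambda}|dz|<\infty$ for every $\lambda>0$.
\end{thm}

Choose a functional $x^*$ with $\varphi=\langle\Phi,x^*\rangle\not\equiv0$. This function tends to $0$ along the negative axis, so it is transcendental. Take the path given by the theorem, discard an initial part so that $\|\Phi\|\ge2$ on what remains, and join it to $0$ by a segment. We obtain a path $\gamma_0$ from $0$ to infinity such that
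\begin{equation}\label{eq:kappa}
\dist(z,\Sigma_\sigma)\le\tfrac12\quad(z\in\gamma_0),\qquad\kappa:=\int_{\gamma_0}\frac{|dz|}{(1+\|\Phi(z)\|)^{1/2}}<\infty.
\end{equation}
Along $\gamma_0$ we have $\|\Phi\|\to\infty$, and hence $\re z\to+\infty$. If $\alpha=0$, then $\gamma_0$ lies in $\Sigma_0$ and is admissible. Put $C=e^4(2+243\kappa)$.

\subsection{Estimates for quasinilpotent semigroups}

The following proposition is the main step. No regularity of the barrier is required, and $C$ depends neither on the barrier nor on the measure.

\begin{prop}\label{prop:key}
Let $\alpha>0$ and $\mu\in M_c(S_\alpha\cap\DD)$. Suppose that $|F|\ge c$ on a barrier $\Gamma$ in $\Sigma_\sigma$, contained in $\{|z|\le R\}$. Let $L\ge1$ be such that $|e^{-\zeta z}|\le L$ whenever $\zeta\in\supp\mu$, $z\in\Sigma_\sigma$ and $|z|\le R$. If $|F(0)|+CLm(\mu)<c$, then $\|F(-A)\|>c$.
\end{prop}

\begin{proof}
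Suppose that $\|F(-A)\|\le c$. Write $d(z)=\dist(z,\Sigma_\sigma)$ and $k=e^4Lm(\mu)$, so that $c-|F(0)|>(2+243\kappa)k$. Each point of the convex set
\[
\Omega=\{z:d(z)\le1,\ |z|\le R+3\}
\]
is within distance $4$ of $\Sigma_\sigma\cap\{|z|\le R\}$. Using Lemma~\ref{lem:phi}(ii), we obtain
\begin{equation}\label{eq:basic}
|F'|\le k,\qquad|F''|\le k,\qquad(|F|-c)\|\Phi\|\le k\qquad\text{on }\Omega.
\end{equation}

1) \emph{A separating set.} Let $p_+,p_-\in\Gamma$ lie on the upper and lower boundary rays of $\Sigma_\sigma$, let $n_\pm$ be the outward unit normals to these rays, and set
\[
Z=\Gamma\cup[p_+,p_++n_+]\cup[p_-,p_-+n_-].
\]
Then $|F|\ge c-k$ on $Z$. The continuum $Z$ joins the upper and lower halves of $\partial\Omega$, misses $[-1,0]$, and lies in $\{|z|\le R+1\}$. Therefore
\begin{equation}\label{eq:sep}
\text{every path in $\Omega$ from $0$ to $\{|z|>R+1\}$ meets $Z$,}
\end{equation}
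for otherwise the path could be prolonged to join $-1$ to $R+3$ in $\Omega\setminus Z$. We shall contradict \eqref{eq:sep}, using the function
\[
h(z)=\frac{F'(z)}{k}\cdot\frac{z-p_+}{3(z-p_+-2n_+)}\cdot\frac{z-p_-}{3(z-p_--2n_-)}.
\]
Since $d(p_\pm+2n_\pm)=2$, we have $|z-p_\pm-2n_\pm|\ge1$ on $\Omega$. So $h$ is analytic near $\Omega$, and
\begin{equation}\label{eq:h}
|h(z)|\le\min\bigl(1,\ |F'(z)|/k,\ |z-p_+|,\ |z-p_-|\bigr)\qquad(z\in\Omega).
\end{equation}
Also $|h(z)|\ge|F'(z)|/(81k)$ if both $|z-p_\pm|\ge1$.

2) \emph{A starting point.} By \eqref{eq:kappa} and \eqref{eq:sep}, the path $\gamma_0$ meets $Z$ before it reaches $|z|=R+2$. It therefore has an initial arc $\ell$ in $\{|z|<R+2\}$ ending at the first point where $|F|=c-2k$. This arc misses $Z$, and $|z-p_\pm|\ge2$ on it by \eqref{eq:basic}. Moreover,
\[
\int_\ell|F'(z)|\,|dz|\ge c-2k-|F(0)|>243\kappa k.
\]
By the definition of $\kappa$, some $z_0\in\ell$ satisfies $|F'(z_0)|>243k(1+\|\Phi(z_0)\|)^{-1/2}$. Hence $|h(z_0)|^2(1+\|\Phi(z_0)\|)>9$, and so
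\begin{equation}\label{eq:large}
|h(z)|^2\|\Phi(z)\|>8
\end{equation}
holds at $z=z_0$.

3) \emph{The maximum principle.} Let $W$ be the component containing $z_0$ of the open set where $d(z)<1$, $|z|<R+2$ and \eqref{eq:large} holds. At points of $\Omega$ with $d(z)=1$ we have $|h|^2\|\Phi\|\le1$, by Lemma~\ref{lem:phi}(i). The maximum principle for $h^2\Phi$ thus shows that $\overline W$ meets the circle $|z|=R+2$. Choose a path $\ell'$ in $W$ from $z_0$ to a point of modulus greater than $R+3/2$.

4) \emph{A deformation.} On $\ell'$ neither $h$ nor $F'$ vanishes. Move each $z\in\ell'$ to the point
\[
z^*=z-\frac{k|h(z)|^2}{4\max(c,|F(z)|)}\cdot\frac{F(z)}{F'(z)},
\]
which depends continuously on $z$. Writing $w=|h(z)|$, we have $|z^*-z|\le w/4$ by \eqref{eq:h}. Also $d(z)\le1/\|\Phi(z)\|<w/8$, so that
\[
d(z^*)\le\tfrac38w<\tfrac34w\le|z^*-p_\pm|.
\]
Thus $z^*\in\Omega$, and $z^*$ is on neither segment $[p_\pm,p_\pm+n_\pm]$, where $d$ equals the distance to $p_\pm$. By \eqref{eq:basic} and \eqref{eq:large}, $\max(c,|F(z)|)\le c+kw^2/8$. Since $c>k$, Taylor's formula gives
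\begin{equation}\label{eq:descent}
\begin{split}
|F(z^*)|&\le|F(z)|\left(1-\frac{kw^2}{4\max(c,|F(z)|)}\right)+\frac{kw^2}{32}\\
&\le c+kw^2\left(\frac18-\frac14+\frac1{32}\right)<c.
\end{split}
\end{equation}
Hence $z^*\notin Z$.

Now follow $\ell$ from $0$ to $z_0$, then the segment $[z_0,z_0^*]$, on which $|F|\le c-7k/4$, and then the image of $\ell'$. This path lies in $\Omega\setminus Z$ and ends in $\{|z|>R+1\}$, contradicting \eqref{eq:sep}.
\end{proof}

\begin{thm}\label{thm:main}
Let $0\le\alpha<\pi/2$, and let $T$ be a nontrivial, eventually bounded, quasinilpotent semigroup on $S_\alpha$. There is a constant $C$ such that
\[
\|F(-A)\|>c_\alpha(F)
\]
for every $\mu\in M_c(S_\alpha\cap\DD)$ satisfying $|F(0)|+Cm(\mu)<c_\alpha(F)$.
\end{thm}

\begin{proof}
Take $\sigma=\alpha$ and $c=c_\alpha(F)$. If $\alpha>0$, combine Lemma~\ref{lem:barrier} with Proposition~\ref{prop:key}, where $L=1$.

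Let $\alpha=0$ and suppose that $\|F(-A)\|\le c$. Put $k=e^4m(\mu)$, $\Omega=\Sigma_0$ and $h=F'/k$; then \eqref{eq:basic} holds. Since $\gamma_0$ is admissible, $|F|$ reaches the value $c-2k$ on it. As in step~2 we find a point $z_0$ satisfying \eqref{eq:large}, joined to $0$ by an arc of $\gamma_0$ on which $|F|\le c-2k$.

Choose $X$ such that $|F|\le c/2$ for $\re z\ge X$. The component $W$ containing $z_0$ of the subset of $\Omega$ defined by \eqref{eq:large} lies in $\{\re z>1\}$, and $|h|^2\|\Phi\|=8$ on $\partial W$. By the Phragm\'en--Lindel\"of principle, $h^2\Phi$ is unbounded on $W$. As $\Phi$ is bounded on left half-planes, $W$ contains a path $\ell'$ from $z_0$ to $\{\re z>X+1\}$.

For $z\in\ell'$ the point $z^*$ of step~4 lies in $\Omega$ and satisfies \eqref{eq:descent}. Join the three pieces as before, and continue along a horizontal half-line. This gives an admissible path with $\sup|F|<c$, which is impossible.
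\end{proof}

\begin{cor}
Let $T$ be as in Theorem~\ref{thm:main}, and let $\mu\in M_c(S_\alpha)$ satisfy $F(0)=0$ and $F\not\equiv0$. There is an $\eta>0$ such that $\|F(-uA)\|>c_\alpha(F_u)$ for all $u\in U_\mu$ with $|u|\le\eta$.
\end{cor}

\begin{proof}
Choose a circle $|z|=r$ on which $F$ has no zeros. Then $c_\alpha(F_u)\ge\min_{|z|=r}|F(z)|>0$ for all $u\in U_\mu$, whereas $m(\mu_u)=|u|m(\mu)$. Apply the theorem to $\mu_u$.
\end{proof}

We now drop all boundedness assumptions. The support of $\mu_u$ is still allowed to approach the boundary of the sector arbitrarily fast.

\begin{thm}\label{thm:unbounded}
Let $T$ be any nontrivial quasinilpotent semigroup on $S_\alpha$.

(i) For every $\mu\in M_c(S_\alpha)$,
\[
\liminf_{u\to0,\ u\in U_\mu}\bigl(\|F(-uA)\|-c_\alpha(F_u)\bigr)\ge0.
\]

(ii) If $0<\beta<\alpha$, $\mu\in M_c(V_\beta)$ is symmetric and $\sup_{x>0}|F(x)|>|F(0)|$, then $\|F(-uA)\|>\sup_{x>0}|F(x)|$ for all sufficiently small $u\in S_{\alpha-\beta}$.
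\end{thm}

\begin{proof}
For (ii), take $\sigma<\alpha$ and $R_0$ from Lemma~\ref{lem:sym}. Apply Proposition~\ref{prop:key} to $\mu_u$, with $R=R_0/|u|$ and $L=\exp(R_0\max_{\zeta\in\supp\mu}|\zeta|)$. Both $C$ and $L$ are independent of $u$.

Suppose that (i) fails. Then there are $\lambda,\eps>0$ and $u_n=r_nv_n\in U_\mu$, with $r_n\to0+$, $|v_n|=1$ and $v_n\to v$, such that
\[
\|F(-u_nA)\|\le\lambda,\qquad c_\alpha(F_{v_n})>\lambda+3\eps.
\]
We have $F_{v_n}\to F_v$ locally uniformly, and $|F_v|\le\|\mu\|$ on $\Sigma_\alpha$. Since $\re(v_n\zeta)\ge|\zeta|\cos\alpha$ on $\supp\mu$, there is an $R_1>0$ such that all the $|F_{v_n}|$, and $|F_v|$, are at most $\eps$ on $[R_1,\infty)$. Fix $R>R_1$ with $2\sqrt2\,\|\mu\|(R_1/R)^{1/4}\le\eps$.

Let $\gamma_1$ be a tail of $\gamma_0$ on which $\|\Phi\|\ge1$, and follow $r_n\gamma_1$ until it first reaches $|z|=R+1$. This arc starts at distance $o(1)$ from $0$. By Lemma~\ref{lem:phi} it stays within distance $o(1)$ of $\Sigma_\alpha$, and $|F_{v_n}|\le\lambda+O(r_n)$ on it. For large $n$, project it onto the convex set $\Sigma_\alpha$ and join it to $0$. We obtain a path $\ell$ in $\Sigma_\alpha$ from $0$ to $|z|=R$ on which $|F_v|\le\lambda+\eps$.

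We claim that $0$ can be joined to $[R_1,\infty)$ by a path in $\Sigma_\alpha$ on which $|F_v|\le\lambda+2\eps$. This is clear if $\ell$ meets $[R_1,\infty)$. Otherwise, take a simple arc $\ell'\subset\ell$ crossing the annulus $R_1<|z|<R$. With $[R_1,R]$ and two circular arcs, it bounds a Jordan domain $D\subset\Sigma_\alpha$. The inequality
\[
|F_v(z)|\le\lambda+\eps+\sqrt2\,\|\mu\|\re\bigl((R_1/z)^{1/2}+(z/R)^{1/2}\bigr)
\]
holds on $\partial D$, and hence on $D$, because $|F_v|$ is subharmonic. On $|z|=\sqrt{R_1R}$ its right-hand side is at most $\lambda+2\eps$. An arc of this circle joins $\ell'$ to the real axis in $\overline D$, which proves the claim.

Continuing the path along the real axis, we get $c_\alpha(F_{v_n})\le\lambda+3\eps$ for large $n$, a contradiction.
\end{proof}

\begin{rem}
Let $G$ be the Fourier--Borel transform of a compactly supported measure on $S_\alpha^n$, and let $u_1,\dots,u_n>0$. Then $G(-u_1A,\dots,-u_nA)=F(-A)$, where $F(z)=G(u_1z,\dots,u_nz)$ is the transform of a measure with $m(\mu)=O(\max u_j)$. So Theorem~\ref{thm:main} gives estimates of the kind proposed in \cite{E19}, for this class of functions and semigroups, and the $u_j$ need not be of comparable size.
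\end{rem}

\begin{ex}
Esterle's estimate \cite{E05} has the following counterpart for complex times. If $T$ is a nontrivial quasinilpotent semigroup on $S_\alpha$ and $0<\beta<\alpha$, then for all sufficiently small distinct $s,t\in V_\beta$,
\[
\|T(t)-T(s)\|>\theta(s,t):=\bigl|(s-t)\,t^{t/(s-t)}s^{-s/(s-t)}\bigr|,
\]
where the powers take their principal values. To see this, let $F(z)=e^{-tz}-e^{-sz}$ and consider, in the manner of \cite{KMOT}, its local inverse $\psi$ at $0$. Lagrange's formula gives
\[
\psi(w)=\sum_{n\ge1}\frac{w^n}{n!\,(s-t)^n}\prod_{j=1}^{n-1}\bigl(nt+j(s-t)\bigr).
\]
The radius of convergence is $|s-t|\exp(-1-\int_0^1\log|t+x(s-t)|\,dx)=\theta(s,t)$. For $r<\theta(s,t)$ the image of $|w|=r$ is a Jordan curve around $0$ on which $|F|=r$. Fix $\sigma\in(\beta,\alpha)$ and suppose that $|s|\le|t|$. We have shown that $c_\sigma(F)\ge\theta(s,t)\ge|s-t|/(e|t|)$.

Fix $\eps>0$ with $2\eps<\sin(\sigma-\beta)$. If $|s-t|>\eps|t|$, take $\mu=\delta_t-\delta_s$. Otherwise represent the same functional by Cauchy's formula on the circle $|\zeta-t|=2\eps|t|$. In both cases $m(\mu)\le2|s-t|/\eps$, so Theorem~\ref{thm:main} applies on $S_\sigma$ once $|t|$ is small.
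\end{ex}

\subsection{Sharpness of the estimates}

We shall use the following description of the limits of nilpotent operators.

\begin{thm}[Apostol, Foia\c{s} and Voiculescu \cite{AFV}]\label{thm:AFV}
A bounded operator $B$ on a separable infinite-dimensional Hilbert space is a norm limit of nilpotent operators if and only if its spectrum and essential spectrum are connected and contain $0$, and $B-zI$ has index $0$ whenever it is semi-Fredholm.
\end{thm}

Applied repeatedly, it allows us to push the spectrum of a normal operator along a path to infinity.

\begin{lem}\label{lem:model}
Let $\gamma:[0,\infty)\to\CC$ be a path with $\re\gamma(s)\to+\infty$ and $\dist(\gamma(s),\Sigma_\alpha)=o(|\gamma(s)|)$. There is a nontrivial quasinilpotent semigroup on $S_\alpha$, acting on a separable Hilbert space, such that for every $\mu\in M_c(S_\alpha)$,
\[
\|F(-rA)\|=\sup_{z\in\gamma}|F(rz)|+O(r)\qquad(r\to0+).
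\]
If $\gamma$ lies in $\Sigma_\alpha$, the semigroup consists of contractions.
\end{lem}

\begin{proof}
For $j\ge1$ let $N_j$ be a diagonal operator whose eigenvalues have infinite multiplicity and form a dense subset of $\gamma([j-1,j])$. Then $N=\bigoplus N_j$ is normal, and $-N$ generates a $C_0$-semigroup, analytic on $S_\alpha$ if $\alpha>0$. The Dyson--Phillips series shows that the same is true of $-(N+E)$ for bounded $E$, that $e^{-(N+E)}$ is norm-continuous in $E$, and that
\begin{equation}\label{eq:perturb}
\|e^{-r\zeta(N+E)}-e^{-r\zeta N}\|=O(r)\qquad(r\to0+),
\end{equation}
uniformly for $\zeta$ in compact subsets of $S_\alpha$.

We construct operators $B_j$ on the first $j$ summands such that $B_j-\gamma(j)I$ is nilpotent and $\|B_j-B_{j-1}\oplus N_j\|\le\eps_j$. Here $B_0$ acts on the zero space, and $\eps_j>0$ is specified below. The operator $(B_{j-1}\oplus N_j)-zI$ is invertible for $z\notin\gamma([j-1,j])$ and is not semi-Fredholm for $z\in\gamma([j-1,j])$. So Theorem~\ref{thm:AFV} applies to $(B_{j-1}\oplus N_j)-\gamma(j)I$, and provides $B_j$.

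Write $N+E_j=B_j\oplus\bigoplus_{i>j}N_i$ and $x_j=\min_{s\ge j}\re\gamma(s)$. Then $\rho(e^{-(N+E_j)})\le e^{-x_j}$. By upper semicontinuity of the spectral radius, there is a $\delta_j>0$ such that $\rho(e^{-(N+E)})\le2e^{-x_j}$ whenever $\|E-E_j\|\le\delta_j$. We choose $\eps_j=2^{-j}\min(1,\delta_1,\dots,\delta_{j-1})$. Then $E_j$ converges in norm to an operator $E$ with $\|E\|\le1$ and $\|E-E_j\|\le\delta_j$ for all $j$. Since $x_j\to\infty$, the operator $e^{-(N+E)}$ is quasinilpotent.

Let $A=-(N+E+I/\cos\alpha)$ and $T(t)=e^{tA}$. Each $T(t)$ is quasinilpotent, since $T(t)^n=T(1)T(nt-1)$ for large $n$. The norm formula follows from \eqref{eq:perturb} and the spectral theorem for $N$. If $\gamma\subset\Sigma_\alpha$, then $tA$ is dissipative for $t\in S_\alpha$, so $\|T(t)\|\le1$.
\end{proof}

\begin{thm}\label{thm:sharp}
(i) For $0\le\alpha<\pi/2$ there is a nontrivial quasinilpotent semigroup of Hilbert space contractions on $S_\alpha$ such that
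\[
\liminf_{r\to0+}\|F(-rA)\|=c_\alpha(F)\qquad\text{for every }\mu\in M_c(S_\alpha).
\]

(ii) Let $\alpha>0$, and let $\mu\in M_c(S_\alpha)$ satisfy $c_\alpha(F)>|F(0)|$. Then every nontrivial quasinilpotent semigroup on $S_\alpha$ satisfies $\|F(-rA)\|>c_\alpha(F)$ for all sufficiently small $r>0$ if and only if $c_\sigma(F)=c_\alpha(F)$ for some $\sigma\in(0,\alpha)$ with $\supp\mu\subset S_\sigma$.
\end{thm}

\begin{proof}
Call a path in $\Sigma_\alpha$ \emph{standard} if it consists of a real segment $[0,a]$, a polygonal path $\ell$ from $a$ to $b$ in the interior of $\Sigma_\alpha$ with finitely many vertices, all in $\mathbb Q+i\mathbb Q$, and a real half-line $[b,\infty)$. There are countably many standard paths, and they suffice to compute $c_\alpha(F)$. Indeed, by \eqref{eq:decay} we may stop an admissible path at a point of large real part and go vertically to the real axis. We then translate this compact path slightly to the right and approximate it.

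Let $(\gamma_n)$ be a sequence of standard paths, with data $a_n,\ell_n,b_n$, and let $\delta_n\downarrow0$. Choose $r_n\in(0,\delta_n]$ inductively, so small that $b_{n-1}/r_{n-1}<a_n/r_n$ and
\[
\frac{r_n}{r_j}\ell_j\subset\{|z|<\delta_n\},\qquad\frac{r_j}{r_n}\ell_n\subset\{\re z>1/\delta_n\}\qquad(j<n).
\]
Let $\gamma$ start at $0$ and run through the paths $\ell_n/r_n$ in turn, joining them by real segments. Then $\re\gamma\to+\infty$, and
\begin{equation}\label{eq:scales}
r_n\gamma\subset\gamma_n\cup\{|z|<\delta_n\}\cup\{\re z>1/\delta_n\}.
\end{equation}

For (i), let every standard path occur infinitely often in $(\gamma_n)$, and apply Lemma~\ref{lem:model} to $\gamma$. By \eqref{eq:scales} and \eqref{eq:decay}, the lower limit is at most $c_\alpha(F)$. Theorem~\ref{thm:unbounded} gives the reverse inequality.

In (ii), the condition is sufficient by Theorem~\ref{thm:main}, applied to the restriction of the semigroup to $S_\sigma$. Suppose that it fails, and take $\sigma_n\uparrow\alpha$ with $\supp\mu\subset S_{\sigma_1}$. Since $\Sigma_{\sigma_n}\supset\Sigma_\alpha$, we have $c_{\sigma_n}(F)<c_\alpha(F)$. So there are standard paths $\gamma_n$ in $\Sigma_{\sigma_n}$ with $\eps_n:=c_\alpha(F)-\sup_{\gamma_n}|F|>0$. Choose $\delta_n\le\eps_n/n$ so small that $|F|\le c_\alpha(F)-\eps_n/2$ at the points of $\Sigma_{\sigma_1}$ with $|z|<\delta_n$ or $\re z>1/\delta_n$. The same construction gives a path $\gamma\subset\Sigma_{\sigma_1}$ to which Lemma~\ref{lem:model} applies, because $\sigma_n\to\alpha$. For large $n$,
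\[
\|F(-r_nA)\|\le c_\alpha(F)-\eps_n/2+O(\eps_n/n)<c_\alpha(F).\qedhere
\]
\end{proof}

\begin{rem}
The condition in (ii) fails for the function $g_u$ of Example~\ref{ex:hille} when $|\arg u|>\pi/2-\alpha$. Thus eventual boundedness cannot be omitted from Theorem~\ref{thm:main}. Nor does the strict inequality hold in general when $c_\alpha(F)=|F(0)|$: take $F(z)=e^{-z}$ and a semigroup of contractions.
\end{rem}

\subsection{Consequences for arbitrary analytic semigroups}

With the norm in place of the spectral radius, the conclusions of Section~\ref{sec:3} no longer need to be taken modulo the radical. The quotient argument is the one used in \cite[Thm.~3.3]{CEP15}.

\begin{thm}\label{thm:norm}
Let $\alpha>0$, and let $T$ be a nontrivial semigroup on $S_\alpha$.

(i) If $\limsup_{u\to0,\,u\in U}\|F(-uA)\|<\omega_\alpha(F,U)$, then $\GA_T$ is unital and $T$ has a bounded generator in $\GA_T$.

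(ii) If (a) or (b) of Theorem~\ref{thm:idem} holds with $\|\cdot\|$ in place of $\rho$, then $\GA_T$ has an exhaustive sequence of idempotents $(P_n)$ such that $\bigcup P_n\GA_T$ is dense in $\GA_T$.
\end{thm}

\begin{proof}
No nontrivial quasinilpotent semigroup satisfies any of these hypotheses. For (ii) this follows from Theorems~\ref{thm:unbounded} and~\ref{thm:main}. For (i), Lemma~\ref{lem:phi}(i) gives points $z_n\to\infty$ with $\|\Phi(z_n)\|\ge1$ and $z_n/|z_n|\to a\in\Sigma_\alpha$. Lemma~\ref{lem:phi}(ii) then gives $\liminf\|F(-uA/|z_n|)\|\ge|F(ua)|$ for each $u\in U$.

Hence $T$ is not quasinilpotent, and Theorem~\ref{thm:unit} or~\ref{thm:idem} applies. Let $\mathcal I$ be the closed ideal generated by the idempotents so obtained. The algebra $\GA_T/\mathcal I$ has no characters. So the image of $T$, acting by multiplication on the unitization of $\GA_T/\mathcal I$, is a quasinilpotent semigroup satisfying the same hypothesis as $T$. It must be trivial, and therefore $\mathcal I=\GA_T$.
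\end{proof}

\begin{ex}
The constants in Theorems~\ref{thm:unit}, \ref{thm:idem}(a) and~\ref{thm:norm} cannot be increased. For an admissible path $\gamma$, consider the semigroup $T(t):z\mapsto e^{-tz}$ in $C_0(\gamma)$, a variant of \cite[Ex.~3.6]{CEP18}. This algebra has no nonzero idempotent, and
\[
\rho(F(-uA))=\|F(-uA)\|=\sup_{z\in\gamma}|F(uz)|.
\]
If $\gamma$ is the ray through $a$, the upper limit as $u\to0$ in $U$ is $\sup_{u\in U}|F(ua)|$. If $\gamma$ is the path constructed for Theorem~\ref{thm:sharp}(i), the lower limit as $u\to0+$ is $c_\alpha(F)$.
\end{ex}

\end{document}
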